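# Ballistic coarsening in a system with an absorbing state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth law of the one-dimensional conserved Reggeon field theory, discretized in space and time, during the separation stage of a dilute quench at weak noise. For almost every quench depth the domain size grows linearly in time, up to logarithms, and the low moments of the density scale with this single length. We prove both the upper and the lower bound. They hold at each time, for every bounded initial condition, including the homogeneous one, and uniformly in the system size.

---

A conservation law slows down ordering, because matter must be carried from one domain to another. In model B, the standard description of this situation [1], the domain size grows as $t^{1/3}$ [2], or as $t^{1/4}$ when bulk diffusion is suppressed [3].

Rigorous knowledge of such laws is mostly one-sided. Kohn and Otto proved time-averaged upper bounds on the growth [4], and their method has been extended to obstacle potentials [5] and to lattice models [6]. Lower bounds are much harder, since a system can linger near any of its many unstable stationary states; see the discussion in [7]. Two-sided bounds are known for the mean-field Lifshitz–Slyozov–Wagner equation [8]. We know of no published two-sided power law for a spatially extended Cahn–Hilliard dynamics started from a homogeneous state.

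Muñoz, Marini Bettolo Marconi and Cafiero [9] observed that phase separation also occurs with a single-well potential, provided that the density has an absorbing barrier. Their model is the conserved Reggeon field theory

$$\partial_t\phi=\nabla^2(-\nabla^2\phi-a\phi+b\phi^2)+\nabla\cdot(\sqrt{D\phi}\,\xi),\qquad\phi\ge0,\tag{1}$$

where $\xi$ is white noise. In one dimension, at $a=0.6$, they measured exponents between $0.26$ and $0.30$, increasing with dilution, and they left the choice between $1/3$ and $1/4$ open.

In this paper we prove that, in the dilute limit and at weak noise, the exponent is $1$ until the droplets saturate. The heuristic reason is as follows. Far below saturation a droplet has a fixed width, and its chemical potential is proportional to minus its mass $m$. Droplets a distance $R\sim m$ apart therefore exchange a current of order $m/R$, which does not decrease as they grow. Estimates of this type are well known for other systems [10]. The difficulty is to show that the exchange never stalls.

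Let us define the model precisely. We rescale $\phi$ so that its mean $\phi_0$ equals $1$; thus $b$ and $D$ now stand for $b\phi_0$ and $D/\phi_0$. On a ring of $N$ sites, bond $x$ joins $x$ to $x+1$. Put

$$(\partial f)_x=f_x-f_{x-1},\qquad(\partial^*h)_x=h_x-h_{x+1},\qquad\Delta=-\partial\partial^*,\qquad\mathcal L=\Delta+a .$$

With time step $\tau$, the implicit Euler version of (1) is

$$\phi^n=\phi^{n-1}+\partial J^n,\qquad J^n=\tau\,\partial^*h^n+\zeta^n,\qquad h^n=\mathcal L\phi^n-b(\phi^n)^2+\lambda^n,\tag{2}$$

$$\zeta^n_x=\sqrt{\tau D\bar\phi^{\,n-1}_x}\;\xi^n_x,\qquad\phi^n\ge0,\quad\lambda^n\ge0,\quad\lambda^n\phi^n=0 .$$

Here $\bar\phi_x=(\phi_x+\phi_{x+1})/2$, and the $\xi^n_x$ are independent standard Gaussians. Ref. [9] does not specify how the barrier is enforced. The multiplier $\lambda$ is the usual conservative choice [11]: a site that would become negative borrows equally from its neighbours.

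Let $\|\cdot\|$ be the Euclidean norm and $\|v\|_{-1}=\min\{\|u\|:\partial u=v\}$. Equation (2) says that $\phi^n$ minimizes

$$F(\phi)+\frac1{2\tau}\|\phi-\phi^{n-1}-\partial\zeta^n\|_{-1}^2,\qquad F(\phi)=-\tfrac12\langle\phi,\mathcal L\phi\rangle+\tfrac b3\sum_x\phi_x^3,\tag{3}$$

among nonnegative profiles of mass $N$. This problem is strictly convex for $\tau a^2<4$, so the dynamics is well defined.

We count time $t$ in steps and measure growth by

$$R(t)^2=N^{-1}\,\mathbb E\|\phi^t-\phi^0\|_{-1}^2,\qquad M_p(t)=N^{-1}\,\mathbb E\sum_x(\phi^t_x)^p .$$

For a homogeneous start, $R^2$ is the second inverse moment of the structure function. For a regular array of narrow droplets, $R$ is proportional to their spacing.

We assume that either $a>4$, or

$$a=2-2\cos\theta,\quad 0<\theta<\pi,\qquad|\sin j\theta|\ge c\,j^{-C}\quad\text{for all }j\ge1,\tag{4}$$

for some $c,C>0$. By the Borel–Cantelli lemma this covers almost every $a>0$. It also covers every non-integer rational $a$, in particular $a=0.6$. Indeed, for such $a<4$ the number $w=e^{2i\theta}$ is algebraic and not a root of unity, and the Baker–Fel'dman theorem [12] then gives $|w^j-1|\ge cj^{-C}$.

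**Theorem.** *Let $a$ be as above and $0<\tau\le\tau_0(a)$. Let $\phi^0$ be any profile of mean $1$ with $0\le\phi^0\le\phi_*$. There are constants $C,\gamma,P_0$, depending only on $a,\tau,\phi_*$, with the following property. Let $0<D\le1$, $b\ge0$ and $P=\lceil P_0+\ln(t/D)\rceil$, and suppose that*

$$D\le P^{-\gamma},\qquad t\ge P^{\gamma},\qquad bt\le1,\qquad N\ge t .$$

*Then*

$$tP^{-\gamma}\le R(t)\le Ct,\qquad t^{p-1}P^{-\gamma}\le M_p(t)\le Ct^{p-1}\quad(1\le p\le3).\tag{5}$$

At $t\simeq1/b$ the mass-weighted height $M_2$ is within a logarithmic factor of the minimum $a/b$ of the potential. In this sense the window covers the whole separation stage, and its length diverges with dilution.

The proof has seven steps. The first adapts the energy argument of [4], and the others show that the dissipation cannot be small. The comparison of two noise histories in (vi) and (vii) is borrowed from work on escape from saddle points in optimization [13], and the exponential weights follow Davies [14]. Below, $c$ and $C$ are positive constants depending only on $a,\tau,\phi_*$.

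**(i)** We begin with the upper bounds. Using $\phi^{n-1}$ as a competitor in (3) gives

$$F(\phi^n)+\tfrac\tau2\|\partial^*h^n\|^2\le F(\phi^{n-1})+\tfrac1{2\tau}\|\zeta^n\|^2 .$$

Let $d_n=N^{-1}\mathbb E(\|\partial^*h^n\|^2+\|\zeta^n\|^2)$ and $\Sigma_n=d_1+\dots+d_n$. Since $\mathbb E\|\zeta^n\|^2=\tau DN$ and $F\ge-a\|\phi\|^2/2$,

$$\Sigma_n\le C(1+M_2(n)+Dn).\tag{6}$$

Summing the currents and using Cauchy–Schwarz gives $R(n)^2\le Cn\Sigma_n$.

Next write $\phi^n-\phi^0=\partial u$, so that $\partial u\ge-\phi_*$. The difference $u_x^3-u_{x-1}^3$ is at least $(\partial u)_x^3/4$ where $\partial u\ge0$, and at least $-\frac32\phi_*(u_x^2+u_{x-1}^2)$ elsewhere. These differences sum to zero, so $\sum(\partial u)_+^3\le12\phi_*\|u\|^2$. With $M_1=1$ we obtain

$$M_2^2\le M_3\le C(1+R^2).\tag{7}$$

Hence $R^2\le Cn(1+R+n)$, and $R(n)\le Cn$. The upper bounds on $M_p$ follow from (7) and Hölder's inequality.

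For the lower bounds, put $\epsilon=P^{-\Gamma}$ and $\gamma=7\Gamma$, with $\Gamma$ large. It suffices to prove

$$\Sigma_t>\epsilon^2t .\tag{8}$$

Indeed, (6) then gives $M_2(t)\ge\epsilon^3t$, and (7) gives the bound on $R$. The other moments follow from $M_p\ge M_2^{p-1}$ for $p\ge2$ and $M_p\ge M_2^{3-p}/M_3^{2-p}$ for $p\le2$.

From now on $\delta$ denotes any quantity bounded by $P^C\sqrt\epsilon$, with $C$ independent of $\Gamma$. We choose $\Gamma$ after all such exponents, and $P_0$ last. Thus $\delta$ is smaller than each fixed negative power of $P$ that occurs.

**(ii)** Suppose that (8) fails. We reduce the problem to a statement about a few droplets.

Let $n_0-1$ maximize $\Sigma_j-\epsilon j$ over $0\le j\le t$. Then $n_0\le2\epsilon t$, and every average of $d_n$ over a range $n_0\le n\le j\le t$ is at most $\epsilon$. We now count time from $n_0$, so that $\phi^0$ denotes the state at that moment.

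Sites with $\phi^0<1/4$ carry at most a quarter of the mass. In expectation the same holds for sites with $\phi^0>4M_2$, and $M_2\le C\epsilon t$ by (i). At most $CP$ dyadic levels lie in between. There is therefore a level $H$, with $1/4\le H\le C\epsilon t$, such that the expected number of sites with $\phi^0\ge H$ is at least $cN/(HP)$.

Cut the ring into disjoint intervals, called *groups*, each containing $P^5$ such sites, and discard the remainder. Since $N\ge t$, the expected number of groups is at least $N/(HP^7)$.

Put $\ell=HP^8$ and $T_*=\lceil\ell P^2\rceil\le t/2$. Call a group $G$ *regular* if its length and its mass at time $0$ are at most $\ell$, and $\sum_G(\partial^*h^0)^2\le\epsilon\ell$. Call it *quiet* if

$$\sum_{n=1}^{T_*}\sum_G\big[(\partial^*h^n)^2+(\zeta^n)^2\big]\le\epsilon\ell T_* .\tag{9}$$

By Markov's inequality, the expected number of groups that are not both regular and quiet is at most $5N/\ell$. This is at most a fraction $5/P$ of the expected number of groups. We therefore reach a contradiction once we prove:

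**Claim.** *Conditionally on the history up to time $0$, a regular group is quiet with probability at most $1/2$.*

**(iii)** We first describe a regular group at time $0$. Call a site *active* if $\phi>0$ and *empty* otherwise. A *cluster* is a maximal run of active sites, and a *gap* is a maximal run of empty ones.

By Cauchy–Schwarz, $h^0$ is constant on $G$ up to $O(\delta H)$. Also $b\phi\le b\ell\le\delta$, so $b\phi^2\le\delta H$. Hence, for some constant $\bar h$,

$$\mathcal L\phi+\lambda=\bar h+O(\delta H)\quad\text{on }G.\tag{10}$$

Take a site $x$ well inside $G$ with $\phi_x\ge H$, and the tent $v_y=(\lceil3/a\rceil-|y-x|)_+$. Then $\mathcal Lv\ge0$ and $(\mathcal Lv)_x\ge1$, so testing (10) with $v$ gives $\bar h\ge cH$. Summing (10) over the active sites now shows that there are at most $P^9$ of them.

We claim that for some $\eta=P^{-C}$ all but eight sites of $G$ satisfy

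$$\phi_x\ge\eta H\qquad\text{or}\qquad\lambda_x\ge\eta H.\tag{11}$$

For $a>4$, equation (10) gives $\phi\le\bar h/(a-2)+\delta H$ away from the ends of $G$. Inserting this back into (10) gives $(a-2)\phi+\lambda\ge\bar h(a-4)/(a-2)-\delta H$, which proves (11).

For $a<4$, let $\mathcal L_j$ be the restriction of $\mathcal L$ to $j$ consecutive sites. The entries of its inverse are bounded by $1/|\sin\theta\,\sin(j+1)\theta|$. The profile $\varphi^{(j)}=\mathcal L_j^{-1}1$ satisfies

$$\varphi^{(j)}_x=-\frac{2\sin\frac{\theta x}2\,\sin\frac{\theta(j+1-x)}2}{a\cos\frac{\theta(j+1)}2},\qquad 1-\varphi_1^{(i)}-\varphi_1^{(j)}=\frac{\cot\frac\theta2\,\sin\frac{\theta(i+j+2)}2}{2\cos\frac{\theta(i+1)}2\cos\frac{\theta(j+1)}2},$$

where $\varphi_1^{(0)}=0$. By (4), for $i,j\le P^9$ and $1\le x\le j$, both expressions have modulus at least $P^{-C}$, and $\|\mathcal L_j^{-1}\|\le P^C$.

Consider $j$ consecutive active sites lying between two sites of $G$ at which $\phi\le\eta H$. On them, (10) gives

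$$\phi=\bar h\varphi^{(j)}+O\big(P^C(\eta+\delta)H\big).$$

If $\eta$ is a sufficiently high power of $1/P$, this forces $\varphi^{(j)}>0$ and $\phi>\eta H$ at all $j$ sites. So (11) holds on every cluster that avoids the ends of $G$, and it fails at most twice on each cluster that reaches an end.

At an empty site flanked by interior clusters of lengths $i,j\ge0$,

$$\lambda=\bar h\big(1-\varphi^{(i)}_1-\varphi^{(j)}_1\big)+O(\delta H).$$

Since $\lambda\ge0$, this implies $\lambda\ge\eta H$. The remaining exceptions are the two end sites and the two empty sites next to the end clusters.

Thus (11) holds throughout a subinterval $G'$ containing at least $P^5/10$ active sites.

**(iv)** We now look for a place whose instability is, up to a constant, the fastest in its neighbourhood.

Let $j_1$ be the least $j$ for which $\mathcal L_j$ has two positive eigenvalues. List the active sites of $G'$ in order as $x_i$. Put $g_i=1$ if a run of $j_1$ active sites starts at $x_i$. Otherwise let $g_i$ be the length of the gap following $x_i$, or $\infty$ if there is none. Among any $j_1$ consecutive indices some $g_i$ is finite, and finite values lie in $[1,\ell]$.

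Put $k=P^3$. Start near the middle of the list, at a finite value. Whenever an index within distance $3k$ has a value less than half the current one, move to it. This stops after at most $CP$ moves, far from the ends of the list. Relabel the final index as $0$, and set

$$g=g_0,\qquad T=gP^2\le T_*,\qquad I=[x_{-2k},x_{2k}],\qquad I'=[x_{-k},x_k].$$

We call the case $g\le40$ *dense* and the other case *sparse*. In the sparse case every cluster meeting $I$ has fewer than $j_1$ sites and is flanked by gaps of length at least $g/2$.

Let $S$ be the set of active sites in $I$, and call the bonds between $x_i$ and $x_{i+1}$ *block* $i$. Let $V$ be the space of bond functions that are constant on each block in $I$ and vanish outside $I$. For $f\in V$, the function $\partial f$ is supported in $S$. Define a symmetric operator $A$ and a norm $[\,\cdot\,]$ on $V$ by

$$\langle f,Af'\rangle=\langle\partial f,\mathcal L\,\partial f'\rangle,\qquad[f]^2=\sum_{x\in S}(f_x^2+f_{x-1}^2).$$

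With constants depending only on $a$,

$$\langle f,Af\rangle\le-c[f]^2+C\|f\|^2/g.\tag{12}$$

In the dense case this follows from $A\le a^2/4$ and $[f]^2\le2\|f\|^2$.

In the sparse case, on each cluster $\mathcal L_j$ is invertible and has exactly one positive eigenvalue, and $\langle\varphi^{(j)},\mathcal L_j\varphi^{(j)}\rangle=\sum\varphi^{(j)}>0$. Vectors of zero sum are $\mathcal L_j$-orthogonal to $\varphi^{(j)}$, so

$$\langle v,\mathcal L_jv\rangle\le-c\|v\|^2+C\big(\textstyle\sum v\big)^2 .$$

For $v=\partial f$, the sum $\sum v$ is the difference of the values of $f$ on the two adjacent gaps. The square of each value is at most $2/g$ times the sum of $f^2$ over its gap. These values, together with $v$, also control the cluster's share of $[f]^2$. Summing over clusters proves (12).

There is also a nonzero $f_*\in V$, supported on a bounded number of blocks near $x_0$, each of length at most $g+1$, such that

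$$\langle f_*,Af_*\rangle\ge2c_0\|f_*\|^2/g,\qquad c_0=c_0(a)>0.\tag{13}$$

If a run of $j_1$ active sites starts at some $x_i$ with $|i|\le j_1$, take for $\partial f_*$ a zero-sum combination of two eigenvectors of $\mathcal L_{j_1}$ with positive eigenvalues. Otherwise $x_0$ is followed by a gap of length $g$ between two clusters shorter than $j_1$. Take for $\partial f_*$ the difference of their profiles $\varphi/\sum\varphi$. Then $\langle f_*,Af_*\rangle\ge c$ and $\|f_*\|^2\le g+2j_1$.

**(v)** Next we show that a quiet group is frozen: *for $n\le T$ the active set in $I$ remains $S$, and $\phi^n=\phi^0+O(\delta H)$ on $I$.*

In this step all norms are taken over $G$. Put $u^n=J^1+\dots+J^n$, so that $\phi^n-\phi^0=\partial u^n$. By (9),

$$\sum_{n\le T}\big(\|\partial^*h^n\|^2+\|\zeta^n\|^2+\|J^n\|^2\big)\le(\delta H)^2,\qquad\|u^n\|\le\sqrt g\,\delta H.\tag{14}$$

We need one observation. Suppose that $\phi^n-\phi^0=O(\eta^2H)$ within distance two of an initially active site of $G'$. By (11) that site is still active, so $h^n=\bar h+O(\eta^2H)$ there. By (14) the same holds at its neighbours. An initially empty neighbour then has $\lambda^n=\lambda^0+O(\eta^2H)>0$, and is still empty.

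In the dense case, (14) gives $\phi^n-\phi^0=O(\delta H)$ directly. In the sparse case we prove this estimate near each cluster $Q$ meeting $I$.

Choose cutoffs with values in $[0,1]$ and slope $O(1/g)$. Let $\chi_1$ equal $1$ within distance $g/4$ of $Q$ and vanish from distance $g/2$ on. Let $\chi$ equal $1$ on $Q$ and its neighbours and vanish from distance $g/8$ on. Write $m^n$ for the mass of $Q$, and $q^n=\sum_{x\notin Q}\chi_1\phi^n$ for the mass around it. Since $\|\partial^*\chi_1\|\le C/\sqrt g$, (14) gives

$$m^n+q^n=m^0+O(\delta H).\tag{15}$$

Assume inductively that $|\phi-\phi^0|\le\eta^2H$ on $Q$ before time $n$. By (14) the same holds at time $n$ with $2\eta^2H$, and (15) gives $q\le C\eta^2H$ up to time $n$. By the observation, $Q$ is still a cluster.

Consider the local energy $E(\phi)=\frac12\langle\chi\phi,\mathcal L\phi\rangle-\frac b3\langle\chi,\phi^3\rangle$. Its gradient at $\phi^j$ is

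$$\chi(h^j-\lambda^j)+\tfrac12(\mathcal L\chi-\chi\mathcal L)\phi^j .$$

The commutator has norm $O(1/g)$, and $\phi^j$ has mass at most $2\ell$ where it acts. Moreover $-\lambda^j(\phi^j-\phi^{j-1})=\lambda^j\phi^{j-1}\ge0$. On the support of $\chi$ we have $|h^j|\le C\ell+\sqrt g\,\|\partial^*h^j\|$, so $\|\partial^*(\chi h^j)\|\le C\|\partial^*h^j\|+C\ell/\sqrt g$. A Taylor expansion therefore gives, for $j\le n$,

$$E(\phi^j)-E(\phi^{j-1})\ge-C\|J^j\|\big(\|J^j\|+\|\partial^*h^j\|+\ell/\sqrt g\big).$$

Summing and using (14), we get $E(\phi^n)\ge E(\phi^0)-\delta H^2$.

On $Q$, the field $h^n$ is constant up to $O(\delta H)$. Hence

$$\phi^n=\kappa m^n\varphi+O(\delta H),\qquad\kappa=1/\textstyle\sum\varphi,$$

where $\varphi$ is the profile of $Q$; the same holds at time $0$. The cluster contributes $\kappa(m^n)^2/2+O(\delta H^2)$ to $E$. The remaining sites contribute at most $C(q^n)^2$, and nothing at time $0$. With (15) this yields

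$$\kappa\,m^0q^n\le C(q^n)^2+\delta H^2 .$$

Since $m^0\ge\eta H$ and $q^n\le C\eta^2H$, we conclude that $q^n\le\delta H$. Then $\phi^n-\phi^0=O(\delta H)$ on and near $Q$, which closes the induction.

In both cases, the observation now shows that the end sites of each gap in $I$ stay empty and have $h^n\ge cH$. If the gap was empty at time $n-1$, there is no noise inside it, so $-\tau\Delta h^n=\phi^n\ge0$ at its interior sites. Thus $h^n$ is concave and at least $cH$ throughout the gap. There $\phi^n=\partial J^n=O(\delta H)$, so $\lambda^n>0$, and the gap stays empty.

**(vi)** We now compare two histories and show that the rest of the ring cannot influence $I'$ before time $T$.

Let $\psi$ be supported on the first bond of each block, with the same block sums as $f_*$. Its orthogonal projection on $V$ is $f_*$, and $\|\psi\|\le C\sqrt g\,\|f_*\|$. Let $\mathbf e$ be the unit vector parallel to $\psi_x/(\bar\phi^{\,0}_x)^{1/2}$ on the support of $\psi$. It is determined at time $0$.

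Take two noise histories, unprimed and primed, which agree except that $\xi^1-\xi'^1=\nu\mathbf e$. Suppose that both make $G$ quiet.

For $1\le n\le T$, let $y^n$ be the restriction of $u^n-u'^n$ to the bonds of $I$. By (v), $y^n\in V$. Define $y^0$ as the projection of $\zeta^1-\zeta'^1$ on $V$. It is a multiple of $f_*$, and by (11) and $g\le HP^8$,

$$\|y^0\|\ge c|\nu|\sqrt{D\eta H/g}\ge|\nu|\,e^{-P}.\tag{16}$$

By (14), $\|y^0\|$ and all the norms $\|u^n-u'^n\|$ on $G$ are at most $t^2\le e^{2P}$.

Subtract the two versions of (2) and project on $V$. The multipliers vanish on $S$, so they drop out, and

$$y^n-y^{n-1}=\tau Ay^n+r^n+s^n .\tag{17}$$

The term $r^n$ contains the nonlinearity and, for $n\ge2$, the difference of the noise amplitudes. On $S$ we have $b(\phi+\phi')\le\delta$. On a bond touching $S$,

$$|\zeta-\zeta'|\le|\zeta|\,\frac{|\bar\phi-\bar\phi'|}{\bar\phi}\le\delta\,|\bar\phi-\bar\phi'|,$$

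and on the other bonds of $I$ both noises vanish. Hence, for $f\in V$,

$$|\langle f,r^n\rangle|\le\delta\sum_{x\in S}(|f_x|+|f_{x-1}|)\big(|\partial y^n|_x+|\partial y^{n-1}|_x\big).\tag{18}$$

The term $s^n$ arises from the truncation to $I$. It obeys $|\langle f,s^n\rangle|\le C\max|f|\,\max|u-u'|$, with maxima over the bonds within distance three of the ends of $I$, and over the times $n-1$ and $n$.

Introduce the weight $\omega=\exp(-\sigma\,\big||i|-k\big|)$ on block $i$. It is of order $1$ at the ends of $I'$, and of order $e^{-\sigma k}$ both near $x_0$ and at the ends of $I$. The form defining $A$ has range two and involves only bonds touching $S$. Therefore

$$\langle\omega^2f,Af\rangle\le\langle\omega f,A\omega f\rangle+C\sigma[\omega f]^2 .$$

Fix $\sigma$ so small that (12) absorbs the last term. Testing (17) with $\omega^2y^n$ then gives

$$\|\omega y^n\|^2-\|\omega y^{n-1}\|^2\le\frac{C_1\tau}g\|\omega y^n\|^2-c[\omega y^n]^2+\delta[\omega y^{n-1}]^2+Ct^4e^{-2\sigma k},$$

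where $C_1$ is twice the constant $C$ of (12). We choose $\tau_0$ so that $C_1\tau_0\le1/2$ and $\tau_0a^2<4$.

On summing over $n$, the $\delta$ terms are absorbed, except for the one containing $y^0$. Since $\|\omega y^0\|\le Ct^2e^{-\sigma k}$, Gronwall's inequality yields

$$\|\omega y^n\|\le Ct^3e^{CT/g-\sigma k}=Ct^3e^{CP^2-\sigma P^3}.$$

In particular $|u^n-u'^n|\le e^{-P^2}$ near the ends of $I'$, for all $n\le T$.

**(vii)** Finally we show that the two histories separate unless $\nu$ is tiny.

Rewrite (17) with $I'$ in place of $I$, keeping the same letters. Now $\dim V=2k$, the vector $y^0$ is unchanged, (12), (13) and (18) still hold, and $\|s^n\|\le Ce^{-P^2}$.

Since $A$ has only $2k$ eigenvalues, there is $z\in[c_0/2g,\,c_0/g]$ at distance at least $c/(gk)$ from all of them. Let $\Pi$ be the projection on the eigenvalues above $z$, and put $B=\tau|A-z|$. From (12) and (13),

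$$\|\Pi y^0\|\ge c\|y^0\|,\qquad[f]^2\le Ck\,\|B^{1/2}f\|^2,\qquad\|B^{-1}\|\le Cgk.\tag{19}$$

Set $\vartheta=1-\tau z$, $Y^n=\vartheta^ny^n$ and $W^n=\vartheta^n(r^n+s^n)$. Along an eigenvector of $1-\tau A$ with eigenvalue $\beta\in[1/2,C]$, equation (17) reads

$$\beta Y^n=\vartheta Y^{n-1}+W^n .$$

Solve this forwards from $n=0$ if $\beta>\vartheta$, and backwards from $n=T$ if $\beta<\vartheta$. In both cases the kernel is geometric, with $\ell^1$ norm at most $|\beta-\vartheta|^{-1}$ and $\ell^2$ norm at most $C|\beta-\vartheta|^{-1/2}$. Note that $|\beta-\vartheta|$ is the corresponding eigenvalue of $B$. Define

$$X^2=\sum_{n=0}^T\|B^{1/2}Y^n\|^2,\qquad Z^2=\sum_{n=1}^T\|B^{-1/2}W^n\|^2 .$$

The inequalities of Young and Cauchy–Schwarz give

$$X\le C\big(\|Y^0\|+\|Y^T\|\big)+Z,\qquad\|\Pi Y^0\|\le\|Y^T\|+CZ .$$

On the other hand, (18) and (19) give $Z\le\delta X+e^{-P^2/2}$. Moreover $\|Y^T\|\le e^{-\tau zT}t^2\le e^{-cP^2}$. Combining these bounds,

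$$c\|y^0\|\le\delta\|y^0\|+Ce^{-cP^2}.$$

By (16), it follows that $|\nu|\le e^{-cP^2}$.

Now condition on the past and on all the noise except the standard Gaussian $\langle\xi^1,\mathbf e\rangle$. We have shown that the values of this variable which make $G$ quiet form a set of diameter at most $e^{-cP^2}$. That set has probability less than $1/2$. This proves the Claim, hence (8) and the Theorem. ∎

In summary, a dilute one-dimensional system with an absorbing barrier separates with growth exponent $1$. The scaling $M_p\approx R^{p-1}$ confirms, for these moments, the single characteristic length proposed in [9]. The noise strength enters only through logarithms, so its role in this regime is just to remove the system from unstable states. In the toy economy of [9], the fortune to which a unit of wealth belongs on average grows linearly in time in a poor society, until the government's intervention becomes effective.

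The result has definite limits. It concerns the lattice dynamics (2) in one dimension, and its constants are too crude for a quantitative comparison with the simulations of [9]. It says nothing about times much longer than the saturation time $1/(b\phi_0)$, where the question of $1/3$ versus $1/4$ remains open.
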